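\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sech}{sech}
\begin{document}

\title[Dynamics near a minimal mass soliton]{On the dynamics near a minimal mass soliton for generalized KdV equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the equation $\partial_tu+(u_{xx}+f(u))_x=0$ near a soliton at which the mass of the soliton family has a nondegenerate extremum. The main example is the minimal mass soliton of a saturated nonlinearity. We classify the flow near such a soliton in the energy space, with no decay assumption. A solution either (i) converges to a stable soliton, or (ii) converges to an unstable soliton or to the critical one, or (iii) leaves a fixed neighborhood of the critical soliton along the unstable branch. The regimes (i) and (iii) are open, and their union is dense in $H^1$ near the soliton.

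For data which decay on the right, the regime (ii) is a Lipschitz hypersurface. It contains a relatively open set of solutions which approach the critical soliton at the exact rate $1/t$, with an explicit constant. As a consequence, a slightly unstable soliton can be made to turn into the stable soliton of almost the same mass by an arbitrarily small perturbation. These results justify the asymptotic picture of Pelinovsky and Grimshaw and answer the local part of a question of Marzuola, Raynor and Simpson.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Setting of the problem}
We study real valued solutions of
\begin{equation}\label{gKdV}\tag{gKdV}
\begin{cases}
\partial_tu+(u_{xx}+f(u))_x=0,\quad (t,x)\in[0,T)\times\R,\\
u(0)=u_0\in H^1(\R),
\end{cases}
\end{equation}
where $f\in C^\infty(\R)$ and $f(0)=f'(0)=0$. The problem is locally well posed in $H^1$: the time of existence depends only on $\|u_0\|_{H^1}$, the solution depends continuously on $u_0$, and higher regularity persists (see \cite{KPV}, and \cite{MM} for general $f$). With $F(s)=\int_0^sf$, the flow preserves the mass and the energy
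$$M(u)=\frac12\int u^2,\qquad E(u)=\frac12\int u_x^2-\int F(u).$$

A \emph{soliton} is a solution $Q_c(x-ct-x_0)$, where $c>0$ and $Q_c\in H^1$ is positive and even. It satisfies
\begin{equation}\label{eqQ}
Q_c''+f(Q_c)=cQ_c,\qquad (Q_c')^2=cQ_c^2-2F(Q_c).
\end{equation}
We fix a soliton $Q=Q_{c_*}$ and assume, as Martel and Merle do in \cite{MM}, that
\begin{equation}\label{H1}\tag{H1}
sf(s)-2F(s)>0\quad\text{for }0<s\le Q(0).
\end{equation}
The soliton $Q$ belongs to a smooth family $Q_c$, defined for $c$ near $c_*$. We set
$$N(c)=M(Q_c),\qquad I(c)=\int Q_c .$$
The soliton $Q_c$ is orbitally stable if $N'(c)>0$ and unstable if $N'(c)<0$, see \cite{BSS,W}. This paper deals with the point where a stable and an unstable branch meet:
\begin{equation}\label{H2}\tag{H2}
N'(c_*)=0,\qquad N''(c_*)\neq0 .
\end{equation}
We denote by $\sigma$ the sign of $N''(c_*)$. The stable solitons near $Q$ are then those with $\sigma(c-c_*)>0$.

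\subsection{On solitons of critical speed}
When a supercritical power is saturated at large amplitude, the small solitons are unstable, the large ones are stable, and a soliton of minimal mass separates them. For example, let $f(u)=u^p-\gamma u^{2p-1}$ with $\gamma>0$ and $p\geq6$ an integer. Then there is exactly one critical speed, and it satisfies \eqref{H1} and \eqref{H2} with $\sigma=1$. The nonlinearity $u^4+\gamma u^7$ gives an example with $\sigma=-1$. Both claims are checked in Appendix \ref{AppB}.

Pelinovsky and Grimshaw \cite{PG} studied solitons of nearly critical speed by formal asymptotic expansions. A soliton whose speed varies leaves a shelf behind it, and at leading order this gives a \emph{first order} law for the speed,
\begin{equation}\label{formal}
\tfrac12I'(c_*)^2\,\dot c=M(u_0)-N(c).
\end{equation}
So, although \eqref{gKdV} is Hamiltonian, one expects the phase portrait of a dissipative saddle-node bifurcation, in which unstable solitons may turn into stable ones. Marzuola, Raynor and Simpson \cite{MRS} asked whether a perturbed minimal mass soliton converges to a nearby stable state, disperses, or does something else. They investigated the question by means of a finite dimensional model and numerical simulations.

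\subsection{Previous results}
Two rigorous results concern the critical speed itself. Comech, Cuccagna and Pelinovsky \cite{CCP} proved that $Q$ is orbitally unstable, assuming $I'(c_*)\ne0$. Martel and Merle \cite{MM} proved that a solution which \emph{is assumed} to stay close to a soliton for all times approaches the family $\{Q_c\}$ on the right; they obtain the convergence of the speed when $N'\neq0$. These results do not tell which solutions stay close to $Q$, which soliton they select, or how the different behaviors are separated.

Away from the critical speed the local picture is well understood. We refer to \cite{PW,MM} for the asymptotic stability of stable solitons, and to Jin, Lin and Zeng \cite{JLZ} for the invariant manifolds of the unstable solitons of supercritical powers. In the $L^2$ critical case $f(u)=u^5$, the function $N$ is constant. There, Martel, Merle and Rapha\"el \cite{MMR1} classified the flow near the soliton for data which decay on the right, and the threshold manifold was constructed in \cite{MMNR}. Without decay, other regimes occur \cite{MMR3}. To our knowledge, no classification of this kind was available under \eqref{H2}.

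\subsection{Statement of the main results}
We write
$$\dist(u)=\inf_{x_0\in\R}\|u-Q(\cdot-x_0)\|_{H^1}.$$
We say that a solution \emph{converges to $Q_{c_+}$} if it is defined for all $t\ge0$ and there is a $C^1$ function $x(t)$ such that, as $t\to+\infty$,
\begin{equation}\label{conv}
\dot x(t)\to c_+,\qquad \|u(t)-Q_{c_+}(\cdot-x(t))\|_{(L^2\cap L^\infty)(x>\frac34c_*t)}\to0 .
\end{equation}

\begin{theorem}[Dynamics in the energy space]\label{T1}
Assume \eqref{H1} and \eqref{H2}. There is $K>1$ such that for every small $\delta>0$ there is $\alpha^*>0$ with the following property. If $\alpha=\|u_0-Q\|_{H^1}<\alpha^*$, then the solution $u$ of \eqref{gKdV} belongs to exactly one of the following regimes.

\smallskip
\noindent{\rm(Stable):} $\dist(u(t))\le K\alpha^{1/2}$ for all $t\geq0$, and $u$ converges to a soliton $Q_{c_+}$ with $\sigma(c_+-c_*)>0$.

\smallskip
\noindent{\rm(Threshold):} The same holds with $\sigma(c_+-c_*)\le0$.

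\smallskip
\noindent{\rm(Exit):} There are $T^*<+\infty$ and $x_0\in\R$ such that
$$\dist(u(T^*))>\delta/K,\qquad \|u(T^*)-Q_{c_*-\sigma\delta}(\cdot-x_0)\|_{H^1}\le K\delta^{3/2}.$$

All three regimes occur. In the ball $\{\|u_0-Q\|_{H^1}<\alpha^*\}$, the regimes {\rm(Stable)} and {\rm(Exit)} are open and their union is dense. Moreover,
\begin{equation}\label{crit}
\begin{aligned}
\sigma\big(M(u_0)-M(Q)\big)&>K\alpha^{4/3}&&\Longrightarrow\quad\text{\rm(Stable)},\\
\sigma\big(M(u_0)-M(Q)\big)&<-K\alpha^{2}&&\Longrightarrow\quad\text{\rm(Exit)}.
\end{aligned}
\end{equation}
In the first two regimes, for every $c_0$ with $|c_0-c_*|\le\delta$,
\begin{equation}\label{loss}
0\le M(u_0)-N(c_+)\le K\big(\|u_0-Q_{c_0}\|_{H^1}^2+|c_0-c_*|^3+|c_+-c_*|^3\big).
\end{equation}
\end{theorem}

\noindent\emph{Comments on Theorem \ref{T1}.}

\emph{1. The assumptions.} In contrast with the case $f(u)=u^5$, the classification holds for all $H^1$ data. We make no spectral assumption. The condition $I'(c_*)\neq0$ turns out to be automatic, see Lemma \ref{Ltail}.

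\emph{2. Selection of the final soliton.} By \eqref{loss} with $c_0=c_*$,
$$\tfrac12N''(c_*)(c_+-c_*)^2=M(u_0)-M(Q)+O(\alpha^{3/2}).$$
Hence a perturbation of size $\alpha$ can change the speed by an amount of order $\alpha^{1/2}$, and the bound on $\dist(u(t))$ is sharp.

\emph{3. The exit regime.} The theorem is local. The behavior after the time $T^*$ depends on the global shape of $f$, and we do not claim that these solutions disperse.

\medskip
We next describe the threshold for data which decay on the right. Fix $0<a\le\sqrt{c_*}/4$ and set
$$X=\{h:\|h\|_X=\|h\|_{H^1}+\|e^{ax}h\|_{H^1}<\infty\},\qquad \Lambda=\partial_cQ_c|_{c=c_*},\qquad \kappa=\frac{N''(c_*)}{I'(c_*)^2}.$$

\begin{theorem}[The threshold]\label{T2}
Assume \eqref{H1} and \eqref{H2}. There are $\alpha_1>0$ and a Lipschitz function
$$\Gamma:\ \mathcal A^\perp=\Big\{h\in X:\ \int hQ=0,\ \|h\|_X<\alpha_1\Big\}\to(-\alpha_1,\alpha_1),\qquad\Gamma(0)=0,$$
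with the following properties. Let $u_0=(1+\sigma s)Q+h$, with $|s|\le\alpha_1$ and $h\in\mathcal A^\perp$.
\begin{enumerate}
\item The solution is in the regime {\rm(Stable)} if $s>\Gamma(h)$, {\rm(Threshold)} if $s=\Gamma(h)$, and {\rm(Exit)} if $s<\Gamma(h)$.
\item If $s\geq\Gamma(h)$, then either $\|e^{ay}(u(t,y+x(t))-Q_{c_+})\|_{L^2}$ tends to $0$ exponentially, or $c_+=c_*$ and, for some $x_\infty\in\R$,
\begin{equation}\label{slow}
\begin{gathered}
\Big\|e^{ay}\Big(u(t,y+x(t))-Q-\frac{\Lambda}{\kappa t}\Big)\Big\|_{L^2}=O\Big(\frac{\log t}{t^2}\Big),\\
x(t)=c_*t+\kappa^{-1}\log t+x_\infty+o(1).
\end{gathered}
\end{equation}
\item The behavior \eqref{slow} occurs at $s=\Gamma(h)$ for all $h$ in an open subset of $\mathcal A^\perp$ whose closure contains $0$.
\end{enumerate}
\end{theorem}

\begin{corollary}[From an unstable soliton to a stable one]\label{Cor}
Let $c_-$ be close to $c_*$, with $\sigma(c_--c_*)<0$. For every sufficiently small $s>0$, the datum $Q_{c_-}-\sigma sQ$ is in the regime {\rm(Exit)}, whereas the solution with datum $Q_{c_-}+\sigma sQ$ converges to a stable soliton of speed
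$$c_+=2c_*-c_-+O(|c_--c_*|^2).$$
\end{corollary}

\subsection{Notation}
We write $(h,k)=\int h\bar k$. For $j\in\mathbb Z$, the space $H^j_a$ has the norm
$$\|h\|_j=\|e^{ay}h\|_{H^j},$$
and $L^2_a=H^0_a$. We set $\Lambda_c=\partial_cQ_c$. Since $3a<\sqrt{c_*}$, the function $Q_c$ and all its derivatives in $(c,y)$ are $O(e^{-3a|y|})$ for $c$ near $c_*$. We define
$$L=-\partial_y^2+c_*-f'(Q),\qquad A=\partial_yL,\qquad J=\tfrac12I'(c_*)^2 .$$
On $L^2$, the operator $L$ has one negative eigenvalue, and its kernel is spanned by $Q'$. Moreover $L\Lambda=-Q$, and $(\Lambda,Q)=N'(c_*)=0$. The constants $C$, and those implied by $\lesssim$, $\approx$ and $O(\cdot)$, do not depend on the small parameters $\alpha\ll\delta\ll1$.

\subsection{Outline of the proof}
\subsubsection{Decomposition of the flow}
We work in the exponentially weighted spaces of Pego and Weinstein \cite{PW}. To reach all $H^1$ data we use a device of Mizumachi \cite{Mi,MT}: we subtract from $u$ the small solution $v$ of \eqref{gKdV} with datum $u_0-Q$. We then write
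$$u=v+(Q_{c(t)}+\beta(t)P+w(t))(\cdot-x(t)).$$
Here $P$ is a generalized eigenfunction of $A$ with a nonzero limit at $-\infty$, as in \cite{CCP,MMR1}, and $w$ lies in a subspace on which $e^{tA}$ decays. The spectral analysis relies on the virial identity of Martel and Merle \cite{Ma,MM}.

\subsubsection{Modulation equations}
We introduce a localized mass $m(t)$ whose derivative is quadratic in the remainder, and for which $J\dot c=m-N(c)$ up to error terms. This is a rigorous form of \eqref{formal}. Lan \cite{Lan} uses a similar almost conserved sum of the soliton mass and the tail parameter to prove the convergence of the scale for saturated perturbations of $u^5$.

\subsubsection{Monotonicity formula and rigidity}
Equation \eqref{formal} is a gradient flow. We add its potential to a Lyapunov functional for $w$ and obtain one inequality, \eqref{mono}. It shows that the speed cannot climb the potential, and this gives the trichotomy.

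\subsubsection{The threshold}
No spectral gap separates the directions tangent to the threshold from the transverse one. We first determine the asymptotics of all threshold solutions. We then compare two of them by using their behavior at $t=+\infty$.

\section{Linearized operator and decomposition of the flow}
\subsection{Structure of the linearized operator}
\begin{lemma}[Nonlocalized profile]\label{Ltail}
We have $\Lambda(0)>0$ and $I'(c_*)<0$. There is a smooth function $P$ such that $P$ and its derivatives are bounded on $\R$ and are $O(e^{-3ay})$ for $y>0$, and
\begin{equation}\label{chain}
AQ'=0,\qquad A\Lambda=-Q',\qquad AP=\Lambda,\qquad (P,Q)=J>0 .
\end{equation}
\end{lemma}
\begin{proof}
Differentiating the second identity of \eqref{eqQ} in $c$ gives $2Q'\Lambda'-2Q''\Lambda=Q^2$. At $y=0$ this shows that $\Lambda(0)>0$. It also shows that $\Lambda/Q'$ is strictly increasing on $(0,\infty)$. Since $\Lambda$ is even and $(\Lambda,Q)=0$, there is $y_0>0$ such that $\Lambda>0$ for $|y|<y_0$ and $\Lambda<0$ for $|y|>y_0$. Therefore
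$$I'(c_*)=\int\Lambda=\int\Big(1-\frac{Q}{Q(y_0)}\Big)\Lambda<0 .$$

Let $Y(y)=\int_y^\infty\Lambda$. The function $c_*^{-1}LY-Y=c_*^{-1}(\Lambda'-f'(Q)Y)$ is $O(e^{-3a|y|})$. It is orthogonal to $Q'$, because $LQ'=0$ and $(Y,Q')=(\Lambda,Q)=0$. It is thus equal to $L\widetilde P$ for some $\widetilde P\in H^2$, and $\widetilde P$ and its derivatives are $O(e^{-3a|y|})$. Set $P=\widetilde P-c_*^{-1}Y$. Then $LP=-Y$, so that $AP=\Lambda$ and
$$(P,Q)=-(LP,\Lambda)=(Y,\Lambda)=\tfrac12Y(-\infty)^2=J.\qedhere$$
\end{proof}

Define
$$Z_0=Q,\qquad Z_1(y)=\int_{-\infty}^y\Lambda,\qquad Z_2(y)=\int_{-\infty}^yP(-s)\,ds .$$
The functions $e^{-ay}Z_j$ belong to the Schwartz class. The formal adjoint $A^*=-L\partial_y$ satisfies
\begin{equation}\label{adj}
A^*Z_0=0,\qquad A^*Z_1=Z_0,\qquad A^*Z_2=Z_1 .
\end{equation}
In particular the $Z_j$ are linearly independent.

\begin{lemma}\label{Leig}
Consider $A$ on $L^2_a$, with domain $H^3_a$. Its only eigenvalue with $\re\lambda\ge0$ is $0$, and its generalized kernel is spanned by $Q'$, $\Lambda$ and $P$.
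\end{lemma}
\begin{proof}
If $Ah=0$, then $Lh$ is a constant in $L^2_a$, so $Lh=0$. As $h$ decays at $+\infty$, it is a multiple of $Q'$. The Jordan chain \eqref{chain} cannot be continued, since the range of $A$ is orthogonal to $Q$ and $(P,Q)\ne0$. This identifies the generalized kernel.

Now let $Ah=\lambda h$ with $\re\lambda\ge0$ and $\lambda\neq0$. Then $(h,Q)=0$. The coefficients of this third order equation converge exponentially at $\pm\infty$. Hence its solutions behave there like those of the limiting equation, whose characteristic roots $z$ satisfy $c_*z-z^3=\lambda$. For $z=-s+i\xi$ we have
\begin{equation}\label{symbol}
\re(c_*z-z^3)=-s(c_*-s^2+3\xi^2),
\end{equation}
so no root has $-\sqrt{c_*}<\re z<0$. Since $h\in H^3_a$, only roots with $\re z\geq0$ contribute at $-\infty$. A purely imaginary root $i\xi$ exists only if $\lambda=i\xi(c_*+\xi^2)$, and it is then unique and simple. Thus $h$ decays exponentially at $+\infty$, and
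$$h=C_0e^{i\xi y}+O(e^{\theta y})\quad\text{as }y\to-\infty$$
for some $\theta>0$, with $C_0=0$ if $\re\lambda>0$. These asymptotics can be differentiated. Put $k=Lh$ and $V=c_*-f'(Q)$. Multiplying $k'=\lambda h$ by $\bar k$ gives
\begin{equation}\label{flux}
-\tfrac12|k(y)|^2=\re\lambda\int_y^\infty(|h'|^2+V|h|^2)+\re\big(\lambda h(y)\bar h'(y)\big).
\end{equation}

Suppose first that $\re\lambda>0$. Letting $y\to-\infty$ we find $(Lh,h)=0$. Also $(L\Lambda,\Lambda)=(L\Lambda,h)=0$, so the quadratic form of $L$ vanishes on the span of $h$ and $\Lambda$. Some combination of $h$ and $\Lambda$, with coefficients not both zero, is orthogonal to the ground state of $L$. It must then be a multiple of $Q'$. Hence $h\in\operatorname{span}(Q',\Lambda)$, so that $\lambda^2h=A^2h=0$ and $h=0$.

Suppose next that $\re\lambda=0$. Letting $y\to-\infty$ in \eqref{flux} we find
$$-\tfrac12(c_*+\xi^2)^2|C_0|^2=\xi^2(c_*+\xi^2)|C_0|^2 .$$
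So $C_0=0$, and $k$ decays exponentially at both ends. It satisfies $Lk'=\lambda k$. We now use the virial identity of \cite{Ma,MM}. Let $\varphi=-Q'/Q$, which is bounded. By \eqref{eqQ} and \eqref{H1},
$$\varphi'=Q^{-2}\big(Qf(Q)-2F(Q)\big)>0.$$
The equation $LQ'=0$ reads $\varphi V=\varphi''+\varphi^3-3\varphi\varphi'$, and so $\varphi'''-(\varphi V)'=-3(\varphi'Q')'/Q$. Integration by parts now gives
\begin{align*}
0=\re\int\varphi\bar k\,Lk'&=-\frac32\int\varphi'|k'|^2+\frac12\int\big(\varphi'''-(\varphi V)'\big)|k|^2\\
&=-\frac32\int\varphi'Q^2\Big|\Big(\frac kQ\Big)'\Big|^2 .
\end{align*}
Hence $k$ is a multiple of $Q$. Then $\lambda k=Lk'=0$, and $h=k'/\lambda=0$.
\end{proof}

Let $A_0=\partial_y(-\partial_y^2+c_*)$. The operator $e^{ay}A_0e^{-ay}$ is a Fourier multiplier, and the real part of its symbol is \eqref{symbol} with $s=a$. Suppose that $z\in L^2_tH^1_a$ solves $z_t=A_0z+G$ with $G\in L^2_tH^{-1}_a$. By Plancherel's theorem, $z\in C_tL^2_a$ and
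\begin{equation}\label{free}
\frac d{dt}\|z\|_0^2+\nu_0\|z\|_1^2\lesssim\|G\|_{-1}^2
\end{equation}
for some $\nu_0>0$.

\begin{proposition}\label{Plin}
The spectral projection of $A$ at $0$ has the form
$$\Pi h=\ell_1(h)Q'+\ell_2(h)\Lambda+\ell_3(h)P,$$
where each $\ell_j$ is the scalar product with a combination of $Z_0,Z_1,Z_2$, and $\ell_3(h)=(h,Q)/J$. On $\cW=\ker\Pi\subset L^2_a$ there is a quadratic form $\cF$ with $\cF(w)\approx\|w\|_0^2$ and with the following property. If $w\in C_t\cW\cap L^2_tH^1_a$ solves $w_t=Aw+G$ with $G\in L^2_tH^{-1}_a$, then
\begin{equation}\label{lyap}
\frac d{dt}\cF(w)+2\nu\cF(w)+2\nu\|w\|_1^2\lesssim\|G\|_{-1}^2,
\end{equation}
where $\nu>0$ is a constant.
\end{proposition}
\begin{proof}
Write $A=A_0+A_1$ with $A_1h=-(f'(Q)h)'$. The operator $A_1$ has $A_0$-bound zero and is dissipative up to a constant, so $A$ generates a semigroup on $L^2_a$. We have
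$$e^{tA}=e^{tA_0}+\int_0^te^{(t-s)A_0}A_1e^{sA}\,ds,\qquad \|e^{tA_0}\|_{H^{-1}_a\to L^2_a}\lesssim t^{-1/2}.$$
By the singular Gronwall lemma, $\|e^{tA}\|_{H^{-1}_a\to L^2_a}\lesssim t^{-1/2}$ for $0<t\le1$. For $s<t$ the operator $e^{(t-s)A_0}A_1$ is compact: after conjugation by $e^{ay}$, it is the product of a Fourier multiplier and a multiplication operator whose symbols vanish at infinity. So $e^{tA}-e^{tA_0}$ is compact, and the essential growth bound of $e^{tA}$ is at most $-a(c_*-a^2)<0$.

For a semigroup with negative essential growth bound, the spectrum of the generator in $\{\re\lambda\ge0\}$ consists of finitely many eigenvalues of finite algebraic multiplicity, and the semigroup decays exponentially on the complementary spectral subspace \cite[Section V.3]{EN}. By Lemma \ref{Leig}, this subspace is $\cW$ and has codimension $3$. As $A$ is invertible on $\cW$, \eqref{adj} shows that $\cW$ is orthogonal to $Z_0,Z_1,Z_2$. Hence $\cW$ is exactly their common annihilator. Together with \eqref{chain}, this gives the form of $\Pi$. Combining decay and smoothing, we get, for some $\theta>0$,
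$$\|e^{sA}h\|_0\lesssim e^{-\theta s}\min\big(\|h\|_0,s^{-1/2}\|h\|_{-1}\big),\qquad h\in\cW .$$

Let $\cF_0(w)=\int_0^\infty\|e^{sA}w\|_0^2\,ds$. Note that $\Pi G=0$. If the initial value of $w$ is in $H^3_a$ and $G\in C^1_t\cW$, the last bound and \eqref{free} give
\begin{gather*}
\frac d{dt}\cF_0(w)\le-\|w\|_0^2+C\|w\|_0\|G\|_{-1},\\
\frac d{dt}\|w\|_0^2+\nu_0\|w\|_1^2\lesssim\|w\|_0^2+\|G\|_{-1}^2 .
\end{gather*}
So \eqref{lyap} holds for $\cF=\|\cdot\|_0^2+K_0\cF_0$, with $K_0$ large. The general case follows by approximation, since by the second inequality $w$ depends continuously in $C_tL^2_a\cap L^2_tH^1_a$ on its initial value and on $G$.
\end{proof}

Since $|Z_j'(y)|\lesssim\min(1,e^{2ay})=e^{ay-a|y|}$, we also have
\begin{equation}\label{ell}
|\ell_j(\partial_yh)|\lesssim\int e^{ay-a|y|}|h|,\qquad j=1,2,3 .
\end{equation}

\subsection{Geometrical decomposition}
We consider data of the form
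\begin{equation}\label{data}
u_0=Q+v_0+q_0,\qquad \|v_0\|_{H^1}+\|q_0\|_X\le\alpha .
\end{equation}
We will take $q_0=0$ for Theorem \ref{T1} and $v_0=0$ for Theorem \ref{T2}. Let $v$ be the solution of \eqref{gKdV} with datum $v_0$. By the conservation laws it is global, and $\|v(t)\|_{H^1}\lesssim\alpha$. Given parameters $x(t)$ and $c(t)$, we set
\begin{equation}\label{dec}
\begin{gathered}
\e(t)=u(t,\cdot+x(t))-Q_{c(t)},\qquad \tilde v(t)=v(t,\cdot+x(t)),\qquad r=\e-\tilde v,\\
d=|c-c_*|,\qquad \rho=\|r\|_0,\qquad g=\|e^{-a|y|}\tilde v\|_{L^2}.
\end{gathered}
\end{equation}

\begin{lemma}\label{Ldec}
Let $\alpha\ll\delta\ll1$. There are $T^*\in(0,+\infty]$ and $C^1$ functions $x,c$ on $[0,T^*)$ such that $r\in C_tL^2_a\cap L^2_{t,\rm loc}H^1_a$ and
\begin{equation}\label{boot}
\ell_1(r)=\ell_2(r)=0,\qquad \max\big(d,\ \rho+\|\e\|_{H^1}\big)<\delta .
\end{equation}
At $t=0$ we have $|x|+d+\rho+\|\e\|_{H^1}\lesssim\alpha$. If $T^*<\infty$, then the decomposition extends to $t=T^*$, where the maximum in \eqref{boot} equals $\delta$. If $T<T^*$, then the decomposition also holds on $[0,T]$ for nearby $v_0\in H^1$, and $(x,c,r,\e)(T)\in\R^2\times L^2_a\times H^1$ depends continuously on $v_0$.
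\end{lemma}

The proof is given in Appendix \ref{AppA}. By \eqref{boot} we can write
$$r=\beta P+w,\qquad \beta=(r,Q)/J,\qquad w\in\cW,\qquad \rho\approx|\beta|+\|w\|_0 .$$

\subsection{Modulation equations}
We define the localized mass
\begin{equation}\label{defm}
m=N(c)+(\e,Q_c)=M(u_0)-\tfrac12\|\e\|_{L^2}^2 .
\end{equation}

\begin{proposition}\label{Pmod}
On $[0,T^*)$ we have
\begin{gather}
|\dot x-c|+|\dot c-\beta|+|\dot\beta|\lesssim g+(d+\rho)\rho,\label{mod}\\
\frac d{dt}\cF(w)+2\nu\cF(w)+\nu\|w\|_1^2\lesssim\delta^2\beta^2+g^2,\label{modw}\\
|m-N(c)-J\beta|\lesssim g+d\rho,\qquad |\dot m|\lesssim\rho^2+g^2 .\label{modm}
\end{gather}
\end{proposition}
\begin{proof}
Subtracting the equations of $u$ and $v$, and using \eqref{eqQ}, we get
\begin{equation}\label{eqr}
r_t=Ar-\dot c\Lambda_c+(\dot x-c)(Q_c+r)_y+\big((c-c_*)r-R\big)_y,
\end{equation}
where $R=f(Q_c+\tilde v+r)-f(Q_c)-f(\tilde v)-f'(Q)r$. Inserting $f(Q_c+\tilde v)$, we see that
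\begin{equation}\label{R}
|R|\lesssim Q_c|\tilde v|+(d+|\tilde v|+|r|)|r| .
\end{equation}
We have $Ar=\beta\Lambda+Aw$ and $\Pi Aw=0$. Applying $\ell_j$ to \eqref{eqr} gives, for $j=1,2,3$,
\begin{multline}\label{sys}
\dot\beta\,\ell_j(P)+(\dot c-\beta)\ell_j(\Lambda_c)-(\dot x-c)\ell_j\big((Q_c+r)_y\big)\\
=-\beta\ell_j(\Lambda_c-\Lambda)+\ell_j\big(((c-c_*)r-R)_y\big).
\end{multline}
This is a linear system for $(\dot x-c,\dot c-\beta,\dot\beta)$, with matrix $\operatorname{diag}(-1,1,1)+O(d+\rho)$. By \eqref{ell} and \eqref{R}, its right side is $O(g+(d+\rho)\rho)$. This proves \eqref{mod}.

Applying $1-\Pi$ to \eqref{eqr} gives $w_t=Aw+G$, with
\begin{equation}\label{G}
G=(1-\Pi)\Big[-\dot c(\Lambda_c-\Lambda)+(\dot x-c)(Q_c'-Q')+\big((\dot x-c_*)r-R\big)_y\Big].
\end{equation}
Since $\|\tilde v\|_{L^\infty}+\|r\|_{L^\infty}\lesssim\delta$, we have $\|G\|_{-1}\lesssim g+\delta\rho$. So \eqref{modw} follows from \eqref{lyap}.

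The first bound in \eqref{modm} follows from $m-N(c)-J\beta=(\tilde v,Q_c)+(r,Q_c-Q)$. For the second one, let $L_c=-\partial_y^2+c-f'(Q_c)$ and $R_{\rm NL}=f(Q_c+\e)-f(Q_c)-f'(Q_c)\e$. Then
$$\e_t=(L_c\e)_y-\dot c\Lambda_c+(\dot x-c)(Q_c+\e)_y-(R_{\rm NL})_y .$$
Since $L_cQ_c'=0$ and $(\Lambda_c,Q_c)=N'(c)$, the linear terms in $\dot m$ cancel:
\begin{equation}\label{mdot}
\dot m=\dot c\,(\e,\Lambda_c)-(\dot x-c)(\e,Q_c')+(R_{\rm NL},Q_c').
\end{equation}
It remains to use \eqref{mod} and $\int e^{-3a|y|}\e^2\lesssim\rho^2+g^2$.
\end{proof}

\section{Monotonicity formula}
\subsection{Control of the incoming wave}
Let $\psi(y)=\int_{-\infty}^y\sech(2as)\,ds$. Then $|\psi'''|\le4a^2\psi'\le\frac14c_*\psi'$. Let $z\in C_tH^1$ be small in $L^\infty$ and solve $z_t+(z_{xx}+f(z))_x=S$, with $S\in L^1_{t,\rm loc}L^2$. Let $\zeta(t)$ be a $C^1$ function with $\dot\zeta\ge c_*/2$, and evaluate $\psi$ at $x-\zeta(t)$. Kato's identity \cite{Ka} gives
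\begin{align}
\frac d{dt}\int\psi z^2&=\int\Big(-3\psi'z_x^2+(\psi'''-\dot\zeta\psi')z^2+2\psi'\big(zf(z)-F(z)\big)+2\psi zS\Big)\nonumber\\
&\le-\int\psi'\Big(3z_x^2+\frac{c_*}8z^2\Big)+2\int\psi zS .\label{kato}
\end{align}

\begin{lemma}\label{Lv}
Let $\cV(t)=\int\psi(y)\tilde v(t,y)^2\,dy$. Then $g^2\lesssim\cV\lesssim\alpha^2$, and
\begin{equation}\label{vint}
\int_{t_0}^{T^*}\!\!\int e^{-2a|y|}(\tilde v_y^2+\tilde v^2)\,dy\,dt\lesssim\cV(t_0),\qquad 0\le t_0<T^*.
\end{equation}
If $T^*=+\infty$, then $\cV(t)\to0$ as $t\to+\infty$.
\end{lemma}
\begin{proof}
The first claim is clear. By \eqref{mod}, $\dot x\ge\frac34c_*$. So \eqref{vint} follows from \eqref{kato} with $z=v$ and $\zeta=x$. Next we use $\zeta(s)=x(t)-\frac12c_*(t-s)$ on $[0,t]$. This gives $\cV(t)\le\int\psi(\cdot-x(t)+\frac12c_*t)v_0^2$, which tends to $0$.
\end{proof}

\subsection{The main inequality}
\begin{proposition}[Monotonicity formula]\label{Pmono}
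There is $\nu_1>0$ such that, for $0\le t_0\le t<T^*$,
\begin{equation}\label{mono}
\int_{c(t_0)}^{c(t)}\big(N(s)-m(t_0)\big)\,ds+\nu_1\int_{t_0}^t\|r\|_1^2\le C\big(\|w(t_0)\|_0^2+\cV(t_0)\big).
\end{equation}
\end{proposition}
\begin{proof}
Let $\Phi(t)=\int_{c(t_0)}^{c(t)}(N(s)-m(t))\,ds$. By \eqref{mod} and \eqref{modm},
$$\dot\Phi=-(m-N(c))\,\dot c-(c-c(t_0))\,\dot m\le-\tfrac12J\beta^2+C\delta\rho^2+Cg^2 .$$
We add \eqref{modw}. Since $\delta$ is small and $\|r\|_1\lesssim|\beta|+\|w\|_1$, we obtain
$$\frac d{dt}\big(\Phi+\cF(w)\big)+2\nu_1\|r\|_1^2\lesssim g^2$$
for some $\nu_1>0$. We integrate over $[t_0,t]$ and use \eqref{vint}. Finally, by \eqref{modm}, replacing $m(t)$ by $m(t_0)$ in $\Phi(t)$ produces an error $O(\delta\int_{t_0}^t(\rho^2+g^2))$, which is absorbed.
\end{proof}

\subsection{Control of the full remainder}
\begin{lemma}\label{Len}
If $|c_0-c_*|\le\delta$, then on $[0,T^*)$
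\begin{equation}\label{energy}
\|\e\|_{H^1}^2\lesssim\|u_0-Q_{c_0}\|_{H^1}^2+\Big|\int_{c_0}^{c}\big(M(u_0)-N(s)\big)\,ds\Big|+\rho^2+g^2 .
\end{equation}
\end{lemma}
\begin{proof}
Let $S_c=E+cM$. As $Q_c$ is a critical point of $S_c$,
$$S_c(u_0)-S_c(Q_c)=\frac12\int(\e_y^2+c\e^2)-\int\big(F(Q_c+\e)-F(Q_c)-f(Q_c)\e\big).$$
Since $f'(0)=0$, the last integral is bounded by $C\int(Q_c+|\e|)\e^2\lesssim\rho^2+g^2+\delta\|\e\|_{L^2}^2$. On the other hand $\frac d{dc}S_c(Q_c)=N(c)$, so the left side equals
$$S_{c_0}(u_0)-S_{c_0}(Q_{c_0})+\int_{c_0}^c\big(M(u_0)-N(s)\big)\,ds .$$
Here $S_{c_0}(u_0)-S_{c_0}(Q_{c_0})=O(\|u_0-Q_{c_0}\|_{H^1}^2)$, and the lemma follows.
\end{proof}

\section{Rigidity of the dynamics in the energy space}\label{S4}
In this section we prove Theorem \ref{T1}, except for the density statement, which is proved in Section \ref{Sdense}. We use the normalized variables
$$\eta=\kappa(c-c_*),\qquad \mu=\frac\kappa J\big(m-N(c_*)\big),\qquad n(\eta)=\frac\kappa J\big(N(c)-N(c_*)\big).$$
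Then $n(\eta)=\eta^2+O(\eta^3)$, so $\frac12\eta^2\le n(\eta)\le2\eta^2$. The stable branch is $\eta>0$, and \eqref{formal} becomes $\dot\eta=\mu-n(\eta)$. By \eqref{mono},
\begin{equation}\label{barrier}
\int_{\eta(t_0)}^{\eta(t)}\big(n(s)-\mu(t_0)\big)\,ds\le C\big(\|w(t_0)\|_0^2+\cV(t_0)\big),\qquad t_0\le t<T^*.
\end{equation}

\subsection{Consequences of the monotonicity formula}
\begin{lemma}\label{Lap}
Let $D(t)=\sup_{[0,t]}d$. On $[0,T^*)$ we have
\begin{gather}
\int_0^t\|r\|_1^2\lesssim\alpha^{3/2}+d(t)^3,\qquad |\mu|\lesssim\alpha+d^3,\qquad \eta\le C\alpha^{1/2},\label{ap1}\\
\rho\lesssim\alpha+D^2,\qquad \|\e\|_{H^1}^2\lesssim\alpha^{3/2}+D^3 .\label{ap2}
\end{gather}
\end{lemma}
\begin{proof}
We have $|\eta(0)|+|\mu(0)|\lesssim\alpha$. Thus \eqref{mono} with $t_0=0$ gives $\int_0^t\|r\|_1^2\lesssim\alpha^2+\alpha d+d^3$, which implies the first bound. The second one follows by integrating the bound on $\dot m$ in \eqref{modm}. If $\eta(t)>0$, then \eqref{barrier} with $t_0=0$ gives $\eta^3\lesssim\alpha\eta+\alpha^2$, which implies the third.

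By \eqref{modm} and \eqref{ap1}, $|\beta|\lesssim\alpha+d^2+\delta\|w\|_0$. Then \eqref{modw} gives $\frac d{dt}\cF(w)+2\nu\cF(w)\lesssim\alpha^2+d^4$, and the bound on $\rho$ follows. The bound on $\e$ follows from \eqref{energy} with $c_0=c_*$.
\end{proof}

\subsection{The trichotomy}
\begin{proposition}\label{Ptri}
Assume \eqref{data}, with $\alpha\ll\delta$. If $T^*<+\infty$, the conclusion of {\rm(Exit)} holds. If $T^*=+\infty$, then
\begin{equation}\label{global}
d(t)+\dist(u(t))\lesssim\alpha^{1/2},\qquad\rho(t)\lesssim\alpha\qquad\text{for all }t\ge0 .
\end{equation}
In this case $\rho(t)\to0$, the speed $c(t)$ has a limit $c_+$, $m(t)\to N(c_+)$, and \eqref{conv} and \eqref{loss} hold.
\end{proposition}
\begin{proof}
\emph{Step 1: The exit case.} Let $T^*<\infty$. By \eqref{ap2}, $\rho+\|\e\|_{H^1}\lesssim\delta^{3/2}$, so Lemma \ref{Ldec} gives $d(T^*)=\delta$. The upper bound on $\eta$ in \eqref{ap1} forces $c(T^*)=c_*-\sigma\delta$. Since $\Lambda(0)>0$,
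$$\dist(u(T^*))\gtrsim\big|\|u(T^*)\|_{L^\infty}-Q(0)\big|\gtrsim\delta .$$
This proves (Exit). From now on $T^*=+\infty$.

\emph{Step 2: Convergence of the parameters.} By \eqref{ap1} and \eqref{vint}, $\|r\|_1^2+g^2$ is integrable in time. Hence $m$ has a limit $m_\infty$. Also $\beta\to0$, since $\dot\beta$ is bounded, and $\|w\|_0\to0$ by \eqref{modw}. By Lemma \ref{Lv}, $g\to0$. So \eqref{modm} gives $N(c(t))\to m_\infty$. The set of limit points of $c(t)$ is connected, and $N$ takes each value at most twice near $c_*$. Therefore $c(t)$ has a limit $c_+$. Put $\eta_+=\kappa(c_+-c_*)$. By \eqref{ap1}, $n(\eta_+)=\lim\mu\lesssim\alpha+|\eta_+|^3$, so that
\begin{equation}\label{etaplus}
|\eta_+|\le C\alpha^{1/2}.
\end{equation}

\emph{Step 3: No return.} Let $\lambda=K_1\alpha^{1/2}$, with $K_1$ a large constant. Suppose that $\eta$ takes the value $-\lambda$, and let $t_0$ be the first such time. Then $D(t_0)\lesssim\lambda$. By Lemma \ref{Lap}, $|\mu(t_0)|\le\lambda^2/16$ and $\|w(t_0)\|_0^2+\cV(t_0)\lesssim\lambda^4$. By \eqref{etaplus}, there is $t>t_0$ with $\eta(t)=-\lambda/2$. Then \eqref{barrier} gives $\lambda^3/32\le C\lambda^4$, which is false for small $\alpha$. Hence $\eta>-\lambda$ for all times, and \eqref{global} follows from Lemma \ref{Lap}.

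\emph{Step 4: Convergence on the right.} The function $z(t)=\e(t,\cdot-x(t))$ solves $z_t+(z_{xx}+f(z))_x=S$, where in the variable $y=x-x(t)$
$$S=-\dot c\Lambda_c+(\dot x-c)Q_c'-\big(f(Q_c+\e)-f(Q_c)-f(\e)\big)_y .$$
We have $\int|zS|\lesssim\|r\|_1^2+\int e^{-2a|y|}(\tilde v^2+\tilde v_y^2)$, which is integrable in time. We apply \eqref{kato} on $[t_0,t]$ with $\zeta(s)=\frac14c_*t+\frac12c_*s$. This gives
$$\int_{x>\frac34c_*t}z(t)^2\lesssim\int\psi\big(x-\tfrac14c_*t\big)z(t_0)^2+\int_{t_0}^\infty\!\!\int|zS| .$$
We let $t\to\infty$ and then $t_0\to\infty$, and we obtain the $L^2$ convergence in \eqref{conv}. The $L^\infty$ convergence follows from the $H^1$ bound, and $\dot x\to c_+$ by \eqref{mod}.

\emph{Step 5: The radiated mass.} By \eqref{defm}, the number $M_{\rm rad}=M(u_0)-N(c_+)$ is the limit of $\frac12\|\e\|_{L^2}^2$. Letting $t\to\infty$ in \eqref{energy}, we get
$$0\le M_{\rm rad}\lesssim\|u_0-Q_{c_0}\|_{H^1}^2+\delta M_{\rm rad}+\Big|\int_{c_0}^{c_+}\big(N(c_+)-N(s)\big)\,ds\Big|.$$
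Since $N'(c_*)=0$, this implies \eqref{loss}.
\end{proof}

The two cases of the proposition are distinguished by the size of $\sup_t\dist(u(t))$. Moreover $c_+$ is determined by $u$, because $c\mapsto Q_c(0)$ is injective. Hence the three regimes exclude each other, and they do not depend on the choice of $v_0$ and $q_0$ in \eqref{data}.

\subsection{Nonemptiness and stability}
We take $q_0=0$ and $\alpha=\|u_0-Q\|_{H^1}$.

\emph{Proof of \eqref{crit}.} By \eqref{defm},
$$\mu(0)=\frac{|\kappa|}J\,\sigma\big(M(u_0)-M(Q)\big)+O(\alpha^2).$$
If $T^*=\infty$, then \eqref{loss} with $c_0=c_*$ gives
\begin{equation}\label{select}
\eta_+^2\big(1+O(\eta_+)\big)=\mu(0)+O(\alpha^2).
\end{equation}
In particular $\mu(0)\ge-C\alpha^2$, which proves the second implication.

Under the hypothesis of the first one, $\mu(0)=\lambda^2$ with $K^{1/2}\alpha^{2/3}\lesssim\lambda\lesssim\alpha^{1/2}$. If $\eta(t)=-\lambda/2$ at some time, then \eqref{barrier} gives
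$$\frac{\lambda^3}8\le\int_{-\lambda/2}^{\eta(0)}\big(\lambda^2-n(s)\big)\,ds\le C\alpha^2,$$
which is false for large $K$. Thus $\eta>-\lambda/2$ on $[0,T^*)$, and $T^*=\infty$. By \eqref{select}, $|\eta_+|>\lambda/2$, and hence $\eta_+>0$.

It follows that $(1+\sigma s)Q$ is in the regime (Stable) for small $s>0$, and in the regime (Exit) for small $s<0$. The soliton $Q$ itself is in the regime (Threshold).

\emph{Openness.} The regime (Exit) is open by the continuity of the flow, since it is characterized by $\dist(u(t))>\delta/K$ at some time. Let $u_0$ be in the regime (Stable). Choose $\gamma>0$ such that $N'>0$ and $|c-c_*|<\delta$ on $[c_+-\gamma,c_++\gamma]$. Then
$$\int_{c_+}^{c_+\pm\gamma}\big(N(s)-N(c_+)\big)\,ds>0 .$$
As $T\to\infty$ we have $c(T)\to c_+$, $m(T)\to N(c_+)$ and $\|w(T)\|_0^2+\cV(T)\to0$. So for some large $T$ we have $|c(T)-c_+|<\gamma$ and, for both signs,
$$\int_{c(T)}^{c_+\pm\gamma}\big(N(s)-m(T)\big)\,ds>C\big(\|w(T)\|_0^2+\cV(T)\big),$$
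where $C$ is the constant in \eqref{mono}. By Lemma \ref{Ldec}, these inequalities persist for nearby data. For such data, \eqref{mono} shows that $c(t)$ never reaches $c_+\pm\gamma$ after the time $T$. They are therefore in the regime (Stable).

\section{Proof of Theorem \ref{T2}}
Until Section \ref{Sdense} we assume $\|u_0-Q\|_X\le\alpha$ and take $v_0=0$. Then $g=0$ and $r=\e$.

\subsection{Asymptotics of the solutions which do not exit}
We set $\tau=t+\alpha^{-1/2}$.

\begin{lemma}\label{Lrate}
If $T^*=+\infty$, then one of the following holds.
\begin{enumerate}
\item[(a)] $\rho(t)+|\eta(t)-\eta_+|\lesssim\rho(0)e^{-\nu t/2}$ for all $t\ge0$.
\item[(b)] $\eta_+>0$, and $\rho+|\eta-\eta_+|$ tends to $0$ exponentially.
\item[(c)] $\eta_+=0$, and $\eta(t)=t^{-1}+O(t^{-2}\log t)$ as $t\to\infty$, with a constant depending on the solution.
\end{enumerate}
In the cases {\rm(a)} and {\rm(c)} we have $|\eta_+|\lesssim\alpha$ and, for all $t\ge0$,
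\begin{equation}\label{unif}
\rho\lesssim\tau^{-2},\qquad -C\alpha e^{-\nu t/2}\le\eta-\eta_+\le C\tau^{-1},\qquad |\mu-n(\eta_+)|\lesssim\tau^{-3}.
\end{equation}
\end{lemma}
\begin{proof}
Let $B=\mu-n(\eta)$ and $W=\cF(w)^{1/2}$. By \eqref{modm}, $B=\kappa\beta+O(d\rho)$, so $\rho\approx|B|+W$. Proposition \ref{Pmod} gives
\begin{equation}\label{red}
\begin{aligned}
\dot\eta&=B+O((d+\rho)\rho),&\dot\mu&=O(\rho^2),\\
\dot B&=-2\eta B+O((d^2+\rho)\rho),\qquad&\frac d{dt}W^2&\le-2\nu W^2+C\delta^2B^2 .
\end{aligned}
\end{equation}
In particular,
$$\frac d{dt}(B^2-W^2)\ge2\nu W^2-C\delta(B^2+W^2)\ge-\nu(B^2-W^2).$$
Hence there is $t_1\in[0,+\infty]$ such that $|B|\le W$ for $t<t_1$ and $|B|>W$ for $t>t_1$. For $t<t_1$ we have $\frac d{dt}W^2\le-\nu W^2$. Therefore
\begin{equation}\label{trans}
\rho(t)+\int_t^{t_1}|\dot\eta|\lesssim\rho(0)e^{-\nu t/2}\qquad\text{for }0\le t\le t_1 .
\end{equation}
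If $t_1=\infty$, we are in case (a), and $|\eta_+|\lesssim\alpha$ and \eqref{unif} follow at once.

Let $t_1<\infty$. For $t>t_1$, the function $B$ has a fixed sign, $\rho\approx|B|$, and
\begin{equation}\label{cone}
\dot\eta=B\big(1+O(|\eta|+|B|)\big),\qquad \frac d{dt}\log|B|=-2\eta+O(\eta^2+|B|).
\end{equation}
So $\eta$ is strictly monotone and $B$ is integrable. If $\eta\le0$ for all large $t$, then $\log|B|$ is bounded below, which contradicts $B\to0$. Hence $\eta>0$ for large $t$, and $\eta_+\ge0$. If $\eta_+>0$, then \eqref{cone} gives case (b).

Suppose that $\eta_+=0$. Then $\eta$ decreases to $0$ on $[t_1,\infty)$, and $\mu\to0$. With $B^*(t)=\sup_{s\ge t}|B(s)|$, we have $|\mu(t)|\lesssim\int_t^\infty B^2\lesssim\eta(t)B^*(t)$. Since $B=\mu-n(\eta)$, we deduce that $B^*\lesssim\eta^2+\eta B^*$. It follows that
$$\rho\lesssim\eta^2,\qquad B=-\eta^2+O(\eta^3),\qquad \frac d{dt}\frac1\eta=1+O(\eta)\qquad\text{for }t>t_1 .$$
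Integrating the last relation gives first $\eta\approx1/t$ and then $1/\eta=t+O(\log t)$ for large $t$. This is case (c). Moreover, \eqref{trans} gives $\eta(t_1)^2\lesssim|B(t_1)|\lesssim\alpha e^{-\nu t_1/2}$. Hence, for $t\ge t_1$,
$$\eta(t)^{-1}\gtrsim\alpha^{-1/2}e^{\nu t_1/4}+(t-t_1)\gtrsim\tau .$$
Together with \eqref{trans}, this proves the first two bounds in \eqref{unif}. The third one follows from $|\dot\mu|\lesssim\rho^2$.
\end{proof}

In case (c) we have $\rho\lesssim t^{-2}$ and, by \eqref{mod}, $|\dot x-c|\lesssim t^{-3}$. Since $Q_c=Q+(c-c_*)\Lambda+O(d^2)$ in $L^2_a$, we obtain \eqref{slow}. Thus Lemma \ref{Lrate} proves part (2) of Theorem \ref{T2}.

\subsection{Comparison of two threshold solutions}
\begin{proposition}\label{Pcomp}
Let $u_0^1$ and $u_0^2$ be in the regime {\rm(Threshold)}, with $\|u_0^i-Q\|_X\le\alpha$. Then
$$|(u_0^1-u_0^2,Q)|\lesssim\alpha^{1/3}\|u_0^1-u_0^2\|_0 .$$
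\end{proposition}
\begin{proof}
We index the parameters of the two solutions by $i=1,2$. We write $\Delta c=c_1-c_2$, $\Delta r=r_1-r_2$, and so on. In this proof, $d=d_1+d_2$ and $\rho=\rho_1+\rho_2$.

\emph{Step 1: Initial values.} Let $\Delta_0=\|\Delta u_0\|_0$. By Appendix \ref{AppA}, the pair $(x(0),c(0))$ is a smooth function of $u_0\in L^2_a$. Since $\|u_0^i\|_1\lesssim1$, it follows that
\begin{equation}\label{init}
|\Delta x(0)|+|\Delta c(0)|+\|\Delta r(0)\|_0\lesssim\Delta_0 .
\end{equation}
At $t=0$ we have $J\beta=(u_0,Q(\cdot-x))-(Q_c,Q)$. The derivatives of this expression in $x$ and $c$ are $O(\alpha)$, because $(Q,Q')=(\Lambda,Q)=0$. So $J\Delta\beta(0)=(\Delta u_0,Q)+O(\alpha\Delta_0)$, and it suffices to prove
\begin{equation}\label{goal}
|\Delta\beta(0)|\lesssim\alpha^{1/3}\Delta_0 .
\end{equation}

\emph{Step 2: Equations for the differences.} Now $R=f(Q_c+r)-f(Q_c)-f'(Q)r$. With $\bar r=|r_1|+|r_2|$, we have the pointwise bounds
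$$|\Delta R|\lesssim(d+\bar r)|\Delta r|+\bar r|\Delta c|,\qquad |\Delta R_{\rm NL}|\lesssim\bar r|\Delta r|+\bar r^2|\Delta c| .$$
By \eqref{ell}, the right sides of the two systems \eqref{sys} differ by $O((d+\rho)\|\Delta r\|_0+\rho|\Delta c|)$. Their matrices differ by $O(|\Delta c|+\|\Delta r\|_0)$, and their solutions are $O(\rho)$. Hence
\begin{equation}\label{d1}
|\Delta(\dot x-c)|+|\Delta(\dot c-\beta)|+|\Delta\dot\beta|\lesssim(d+\rho)\|\Delta r\|_0+\rho|\Delta c| .
\end{equation}
From \eqref{G}, \eqref{d1} and $\|\bar r\|_{L^\infty}\lesssim\delta$, we get $\|\Delta G\|_{-1}\lesssim\delta\|\Delta r\|_0+\rho|\Delta c|$. So \eqref{lyap} gives
\begin{equation}\label{d2}
\frac d{dt}\cF(\Delta w)+2\nu\cF(\Delta w)\lesssim\delta^2\|\Delta r\|_0^2+\rho^2|\Delta c|^2 .
\end{equation}
Finally, \eqref{mdot} and the identity $m-N(c)-J\beta=(r,Q_c-Q)$ give
\begin{gather}
|\Delta\dot\mu|\lesssim\rho\|\Delta r\|_0+\rho^2|\Delta c|,\label{d3}\\
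\kappa\Delta\beta=\Delta\mu-(\eta_1+\eta_2)\Delta\eta+O\big(d\|\Delta r\|_0+(d^2+\rho)|\Delta c|\big).\label{d4}
\end{gather}
Each of the two solutions is in case (a) or (c) of Lemma \ref{Lrate}.

\emph{Step 3: Both solutions are in case} (a). Then $d\lesssim\alpha$ and $\rho\lesssim\alpha e^{-\nu t/2}$, and the number $\Theta=\sup_{t\geq0}e^{\nu t/2}\|\Delta r(t)\|_0$ is finite. By \eqref{d1} and Gronwall's lemma, $|\Delta c|\lesssim\Delta_0+\Theta$. We integrate the bound on $\Delta\dot\beta$ from $t$ to $+\infty$, and \eqref{d2} from $0$ to $t$. This yields
$$e^{\nu t/2}|\Delta\beta(t)|\lesssim\alpha(\Delta_0+\Theta),\qquad e^{\nu t/2}\|\Delta w(t)\|_0\lesssim\Delta_0+\delta\Theta .$$
Thus $\Theta\lesssim\Delta_0$, and \eqref{goal} follows.

\emph{Step 4: One solution, say the first, is in case} (c). Let $-\lambda$ be the limit of $\eta_2$, so that $0\le\lambda\lesssim\alpha$. Put $T=\lambda^{-2/3}\in(0,+\infty]$. For $t\le T$, \eqref{unif} gives
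$$d\lesssim\tau^{-1}\le\alpha^{1/2},\qquad \rho\lesssim\tau^{-2},\qquad \int_s^t(\eta_1+\eta_2)\ge-C\quad(0\le s\le t).$$
Let $\Theta(t)=\sup_{[0,t]}(\|\Delta r\|_0+\tau^{-1}|\Delta\eta|)$. By \eqref{d3},
\begin{equation}\label{dmu}
|\Delta\mu(t)-\Delta\mu(0)|\lesssim\alpha^{1/2}\Theta(t),
\end{equation}
and $|\Delta\mu(0)|\lesssim\Delta_0$ by \eqref{d4}. By \eqref{d1} and \eqref{d4},
$$\Delta\dot\eta+(\eta_1+\eta_2)\Delta\eta=\Delta\mu+O(\alpha^{1/2}\Theta).$$
The lower bound on $\int(\eta_1+\eta_2)$ therefore gives
\begin{equation}\label{deta}
|\Delta\eta(t)|\lesssim(1+t)\big(\Delta_0+\alpha^{1/2}\Theta(t)\big).
\end{equation}
Now \eqref{d4} gives $|\Delta\beta|\lesssim\Delta_0+\alpha^{1/2}\Theta$, and \eqref{d2} gives $\|\Delta w\|_0\lesssim\Delta_0+\delta\Theta$. We conclude that $\Theta(t)\lesssim\Delta_0$ for all finite $t\le T$.

If $\lambda=0$, then $\Delta\mu(t)\to0$, and \eqref{dmu} gives $|\Delta\mu(0)|\lesssim\alpha^{1/2}\Delta_0$.

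If $\lambda>0$, the second solution is in case (a). By \eqref{unif} for the first solution, $\Delta\eta(T)\ge\lambda-C\alpha e^{-\nu T/2}\ge\lambda/2$. Then \eqref{deta} gives $\lambda^{5/3}\lesssim\Delta_0$. Using \eqref{unif} again, we get
$$|\Delta\mu(T)|\lesssim\lambda^2+T^{-3}\lesssim\lambda^2\lesssim\alpha^{1/3}\Delta_0 .$$
So \eqref{dmu} gives $|\Delta\mu(0)|\lesssim\alpha^{1/3}\Delta_0$.

In both cases, \eqref{goal} follows from \eqref{d4} at $t=0$.
\end{proof}

\subsection{End of the proof of Theorem \ref{T2}}
Let $\alpha_1$ be small. For $u_0=(1+\sigma s)Q+h$ with $|s|\le\alpha_1$ and $h\in\mathcal A^\perp$, we have $\|u_0-Q\|_X\lesssim\alpha_1$ and
$$\sigma\big(M(u_0)-M(Q)\big)=2sM(Q)+O(\alpha_1^2).$$
By \eqref{crit}, the value $s=\alpha_1$ gives (Stable) and the value $s=-\alpha_1$ gives (Exit). These regimes are open, so some intermediate $s$ gives (Threshold).

If $(s_1,h_1)$ and $(s_2,h_2)$ both give (Threshold), then Proposition \ref{Pcomp} yields
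$$|s_1-s_2|\lesssim\alpha_1^{1/3}\big(|s_1-s_2|+\|h_1-h_2\|_0\big).$$
Hence the threshold value $s=\Gamma(h)$ is unique, $\Gamma$ is Lipschitz, and $\Gamma(0)=0$. Each of the intervals $(\Gamma(h),\alpha_1]$ and $[-\alpha_1,\Gamma(h))$ is covered by the two disjoint open regimes, and so is contained in one of them. This proves part (1).

To prove part (3), we compare the threshold solution with $Q$ in Proposition \ref{Pcomp}, taking $\alpha=C\|h\|_X$. This gives $|\Gamma(h)|\lesssim\|h\|_X^{4/3}$. Recall that $(\Lambda,Q)=0$. Let $\gamma$ be small with $\kappa\gamma>0$, and let $h\in\mathcal A^\perp$ satisfy $\|h-\gamma\Lambda\|_X<\gamma^2$. The corresponding threshold datum is $Q_{c_*+\gamma}+O(|\gamma|^{4/3})$ in $X$. The bound \eqref{init} holds for any two data near $Q$ in $X$, so
$$\eta(0)=\kappa\gamma+O(|\gamma|^{4/3}),\qquad\rho(0)\lesssim|\gamma|^{4/3}.$$
In case (a) of Lemma \ref{Lrate} we would get $\eta_+>0$, which is impossible for a threshold solution. Hence case (c) holds. This proves part (3). \qed

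\begin{proof}[Proof of Corollary \ref{Cor}]
The soliton $Q_{c_-}$ is in the regime (Threshold), so it equals $(1+\sigma\Gamma(h))Q+h$ for some $h\in\mathcal A^\perp$. The regimes of $Q_{c_-}\pm\sigma sQ$ are then given by Theorem \ref{T2}. Let $d_\pm=|c_\pm-c_*|$ and $0<s\le d_-^3$. By \eqref{loss} with $c_0=c_-$, we have $|N(c_+)-N(c_-)|\lesssim d_+^3+d_-^3$. By \eqref{H2}, $|d_+^2-d_-^2|\lesssim d_+^3+d_-^3$, and so $d_+=d_-+O(d_-^2)$. Finally, $c_+$ and $c_-$ lie on opposite sides of $c_*$.
\end{proof}

\subsection{End of the proof of Theorem \ref{T1}}\label{Sdense}
It remains to show that the regime (Threshold) has empty interior in $H^1$. We decrease $\alpha^*$ so that $(\alpha^*)^{1/2}\ll\alpha_1$. Suppose that the interior is not empty. Then it contains a datum $u_0=Q+v_0$ with $v_0\in C_c^\infty$. We decompose the solution with $q_0=0$.

By Lemma \ref{Lw} below, applied to the solutions $v$ and $0$, we have $v\in C_tL^2_a\cap L^2_{t,\rm loc}H^1_a$. The weight $e^{2ay}$ satisfies the same differential inequality as $\psi$. So we may use it in \eqref{kato}, and we obtain $\int_0^\infty\|\tilde v\|_1^2<\infty$. Together with \eqref{ap1}, this gives $\int_0^\infty\|\e\|_1^2<\infty$. By \eqref{global} and \eqref{ap2}, there is therefore a time $T$ such that $U=u(T,\cdot+x(T))$ satisfies
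$$\|U-Q\|_X\lesssim(\alpha^*)^{1/2}\ll\alpha_1 .$$
The equation is reversible, so the flow at time $T$ maps neighborhoods of $u_0$ onto neighborhoods of $u(T)$ in $H^1$. Hence $U+sQ$ is in the regime (Threshold) for all small $s$. This contradicts Proposition \ref{Pcomp}, and the proof of Theorem \ref{T1} is complete. \qed

\appendix
\section{Proof of the geometrical decomposition}\label{AppA}
The following lemma is a variant of the weighted estimates in \cite{Ka,MT}.

\begin{lemma}\label{Lw}
Let $u$ and $v$ be $H^1$ solutions of \eqref{gKdV} on $[0,T]$, and let $z=u-v$. If $z(0)\in L^2_a$, then $z\in C([0,T],L^2_a)\cap L^2([0,T],H^1_a)$. In this space, $z$ depends continuously on $v(0)\in H^1$ and $z(0)\in H^1\cap L^2_a$.
\end{lemma}
\begin{proof}
We have $z_t+z_{xxx}+(qz)_x=0$, with $q=\int_0^1f'(v+\theta z)\,d\theta$. Assume first that $v(0)$ and $z(0)$ are in $C_c^\infty$. Then $q$ and $q_x$ are bounded. The weights $\omega_k=e^{2ax}/(1+e^{2ax}/k)$ satisfy $\omega_k'>0$ and $\omega_k'+|\omega_k'''|\lesssim\omega_k$, uniformly in $k$. Moreover,
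$$\frac d{dt}\int\omega_kz^2+3\int\omega_k'z_x^2=\int(\omega_k'''+q\omega_k'-q_x\omega_k)z^2 .$$
Gronwall's lemma and Fatou's lemma give $z\in L^\infty_tL^2_a\cap L^2_tH^1_a$.

We may now apply \eqref{free} with $G=-((q+c_*)z)_x$. This bounds $z$ in $C_tL^2_a\cap L^2_tH^1_a$ in terms of $\|z(0)\|_0$, $T$ and $\|q\|_{L^\infty}$ only. For two such pairs of solutions, the same estimate bounds $z_1-z_2$ by a constant times
$$\|z_1(0)-z_2(0)\|_0+\|q_1-q_2\|_{L^\infty}\sup_t\|z_2\|_0 .$$
Since $q\in L^\infty$ depends continuously on the $H^1$ data, the lemma follows by approximation.
\end{proof}

\begin{proof}[Proof of Lemma \ref{Ldec}]
Consider the map
$$(z,x,c)\in L^2_a\times\R^2\longmapsto\big(\ell_j(z(\cdot+x)-Q_c)\big)_{j=1,2}.$$
It is smooth, because the translation can be moved to the functions $Z_j$. It vanishes at $(Q,0,c_*)$, where its Jacobian matrix in $(x,c)$ is $\operatorname{diag}(1,-1)$. By the implicit function theorem, for $z$ near $Q$ in $L^2_a$ it has a unique zero $(x,c)$ near $(0,c_*)$, which depends smoothly on $z$. The same holds when a given translate of $z$ is near $Q$.

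We apply this to $z(t)=u(t)-v(t)$, which is continuous in $L^2_a$ by Lemma \ref{Lw}. Since $z(0)=Q+q_0$, we obtain the bounds at $t=0$. The parameters are $C^1$ in time, because $z_t\in C_tH^{-3}_a$. Let $[0,T^*)$ be the maximal interval on which they can be continued with \eqref{boot}. Suppose that $T^*<\infty$. The solution is bounded in $H^1$, so it extends beyond $T^*$. By \eqref{mod}, whose proof uses only \eqref{boot}, the parameters have limits at $T^*$. If the inequality in \eqref{boot} were strict at $T^*$, the implicit function theorem would extend the decomposition further. Finally, the continuous dependence on $v_0$ follows from Lemma \ref{Lw} and the local uniqueness of $(x,c)$.
\end{proof}

\section{Examples}\label{AppB}
After rescaling $u$, $x$ and $t$, the nonlinearity $u^p\pm\gamma u^{2p-1}$ becomes
$$f(u)=\frac{p+1}2u^p+\iota\,p\,u^{2p-1},\qquad\iota=\pm1 .$$
Then $2F(u)/u^2=z+\iota z^2$, with $z=u^{p-1}$. Solitons exist when $c>0$ and $1+4\iota c>0$. They satisfy \eqref{H1}, since $2F(s)/s^2$ has a positive derivative on $(0,Q_c(0)]$.

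Let $\theta=2/(p-1)$, and let $z(s)$ be the solution of $z+\iota z^2=s$ with $z(0)=0$. By \eqref{eqQ},
$$N(c)=\frac12\int_0^c\frac{(z^\theta)'(s)}{\sqrt{c-s}}\,ds,\qquad z(s)^\theta=s^\theta\,{}_2F_1\Big(\frac\theta2,\frac{\theta+1}2;\theta+1;-4\iota s\Big).$$
Integrating term by term and continuing analytically in $c$, we find
$$N(c)=C_\theta\,c^{\theta-\frac12}\,{}_2F_1\Big(\frac\theta2,\frac{\theta+1}2;\theta+\frac12;-4\iota c\Big),\qquad C_\theta>0.$$
With $\vartheta=c\,\partial_c$, the hypergeometric equation reads
$$\vartheta\Big(\vartheta-\theta+\frac12\Big)N=-4\iota c\Big(\vartheta+\frac{1-\theta}2\Big)\Big(\vartheta+1-\frac\theta2\Big)N .$$
At a critical point of $N$, it gives
$$c(1+4\iota c)N''(c)=-\iota(1-\theta)(2-\theta)N(c).$$
So for $p>3$, every critical point satisfies \eqref{H2} with $\sigma=-\iota$, and there is at most one. If $\iota=-1$ and $p\ge6$, then $N\to+\infty$ as $c\to0$ and as $c\to\frac14$. If $\iota=1$ and $p=4$, then $N\to0$ as $c\to0$ and as $c\to+\infty$. In both cases a critical point exists.

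\end{document}
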